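# Power-law bounds on the relaxation of the ±J spin glass model at T = 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ±J Edwards-Anderson model on the square lattice is started from saturation and relaxed by zero-temperature Metropolis or Glauber dynamics. For every concentration $0<p<1$ of antiferromagnetic bonds, we prove that its energy and entropy densities cannot both converge faster than a fixed power of time. The energy and the local magnetization, each taken alone, relax no faster than $\exp(-C\ln^2t)$, which excludes every stretched exponential. The final energy lies strictly above the ground-state energy, and a positive fraction of the spins never flips. On cylinders, the energy and the local magnetization relax between two power laws. The slow decay comes from explicit entropic traps whose lifetime is exponential in their volume.

## I. INTRODUCTION

A spin glass released from a strong field loses its magnetization very slowly. Power laws, logarithms and stretched exponentials have all been fitted to this decay [1], and a finite time window hardly distinguishes them.

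Kłos and Kobe [2] simulated the two-dimensional ±J Edwards-Anderson (EA) model at $T=0$. Their best fit was $m(t)-m_\infty\propto t^{-0.83}$, with a stretched exponential of exponent $0.35$ only slightly worse. Their samples did not reach a ground state, and they attributed the slowing down to entropic traps.

The rigorous results we know for this model give no rates. Each spin makes finitely many energy-lowering flips [3]. Gandolfi, Newman and Stein proved that some spins flip finitely often and others infinitely often [4]. That some spins never flip was expected by Newman and Stein [5] and observed numerically by Jain and Flynn [6]. Relaxation on the ladder is exponential [5], and fixation of ferromagnets on general quasi-one-dimensional graphs has recently been classified [7].

At positive temperature, rare unfrustrated regions are predicted to give a tail $\exp(-C\ln^2t)$ in two dimensions [8], and rare-region bounds have been proved for random ferromagnets [9,10]. Those mechanisms need thermal activation. Purely entropic barriers are known from mean-field models [11] and from the three-dimensional ferromagnet at $T=0$ [12].

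The difficulty in the planar ±J model is that no finite region is stable by itself. A corner spin has two outside neighbors, and they can always make it flip. A trap may therefore be destroyed from outside long before it decays.

In this paper we construct entropic traps and give two methods of protecting them. The first yields a power law. The second yields bounds on single observables and determines properties of the final state.

## II. MODEL AND DYNAMICS

The Hamiltonian on $\mathbb Z^2$ is
$$H=-\sum_{\langle xy\rangle}J_{xy}S_xS_y .$$
The bonds are independent, antiferromagnetic ($J_{xy}=-1$) with probability $p\in(0,1)$ and ferromagnetic ($J_{xy}=1$) otherwise. The dynamics is as follows.

(i) Initially all spins are $+1$.

(ii) Each site has an independent Poisson clock of rate one. Each ring carries a uniform mark in $[0,1]$.

(iii) At a ring, a spin with three or four unsatisfied bonds flips. We call this flip *dissipative*.

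(iv) A spin with exactly two unsatisfied bonds flips if the mark is at most $\alpha\in(0,1]$. We call this flip *neutral*. No other flips are allowed.

The case $p=1/2$, $\alpha=1$ is the model of [2] in continuous time, and $\alpha=1/2$ is Glauber dynamics. Positive constants $c,C,K,b$ depend only on $p$ and $\alpha$, and $c,C$ may change from line to line.

Let $U_t$ be the set of unsatisfied bonds. Then $U_0$ is the set of antiferromagnetic bonds, and $U_t$ is a Markov process whose rules do not involve $J$. A flip at $x$ toggles the four bonds at $x$, turning $U$ into $U^x$. For $p=1/2$, a quench from random spins gives the same process $U_t$.

We study three quantities:

- the mean energy per spin $e(t)$, with limit $e_\infty$;
- the Shannon entropy per site $s(t)$ of the translation-invariant random set $U_t$;
- the local magnetization $m_x(t)=\mathbb E[S_x(t)\mid J]$, whose disorder average is the remanent magnetization $m(t)$.

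Let $d(t)$ be the probability that a given site has at least three unsatisfied bonds. A dissipative flip lowers $H$ by at least 4. Hence, as in [3],
$$e(t)-e(t')\ge4\int_t^{t'}d(u)\,du . \tag{1}$$
In particular, the mean total number of dissipative flips at a site is finite.

We need three general tools.

**Advancing a realization.** Fix a finite set $Y$ of sites and a time $\tau$. The *past* of $Y\times[0,\tau]$ consists of the rings in this region and all rings linked to them by time-increasing chains of rings at equal or neighboring sites. It reaches graph distance $j$ from $Y$ with probability at most
$$|Y|(4\tau)^j/j! , \tag{2}$$
so it is almost surely finite. This also shows that the dynamics is well defined, and that large periodic samples approximate it at fixed times.

Now execute the rings of the past in order, take the result as a new initial set $U_0$, and delete those rings. Updates at distinct non-neighboring sites commute, so every remaining ring has the same outcome as before. This *advanced* realization has no ring in $Y$ up to time $\tau$, and it has the original $U_t$ for all $t\ge\tau$.

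**Lemma 1.** Let $\mathcal A$ be an event, $B$ a finite set of bonds, and $W$ a space-time region of finite volume $|W|$. Let $\mathcal A^+$ be the event that $\mathcal A$ can be brought about by changing $U_0$ on $B$ and deleting some rings in $W$. Then
$$\mathbb P(\mathcal A)\ge\min(p,1-p)^{|B|}\,e^{-|W|}\,\mathbb P(\mathcal A^+).$$

*Proof.* Let $\mathcal A'$ be the event that a change on $B$ suffices. By independence, $\mathbb P(\mathcal A)\ge\min(p,1-p)^{|B|}\mathbb P(\mathcal A')$. By the Mecke formula for Poisson processes [13], the mean number of $j$-element sets of rings in $W$ whose deletion produces $\mathcal A'$ is $|W|^j\mathbb P(\mathcal A')/j!$. Summing over $j\ge0$ gives $\mathbb P(\mathcal A^+)\le e^{|W|}\mathbb P(\mathcal A')$. ∎

**Lemma 2.** The law of $V$ spins evolving in fixed surroundings converges as $t\to\infty$. For $t\ge16^V$, its total variation distance from the limit is at most $2t\exp(-\alpha t^{1/4}/2)$.

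*Proof.* Divide the $Z=2^V$ states into classes connected by neutral flips. Within a class the rates are symmetric.

Suppose a class has a dissipative exit, and let $\mathcal E$ be the Dirichlet form of the chain killed on leaving it. From any state $\xi$ a path of at most $Z$ steps leads out. Cauchy-Schwarz gives $f(\xi)^2\le Z\mathcal E(f)/\alpha$, so the lowest eigenvalue is at least $\alpha/Z^2$. A stay in the class therefore exceeds $u$ with probability at most $Z^{1/2}e^{-\alpha u/Z^2}$. For a class without exit, the same path argument bounds the spectral gap below by $\alpha/Z^2$.

At most $Z$ classes are visited. Allowing time $t/2$ to reach a closed class and $t/2$ to mix in it, we obtain a distance of at most
$$Z^{3/2}e^{-\alpha t/(2Z^3)}+Z^{1/2}e^{-\alpha t/(2Z^2)}.$$
Finally, $Z\le t^{1/4}$. ∎

## III. RESULTS

**Theorem 1.** On $\mathbb Z^2$ there are arbitrarily large $t$ with
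$$\max\{e(t)-e_\infty,\ s(2t)-s(t)\}\ge t^{-b}.$$
More precisely, if
$$e(u)-e_\infty\le u^{-7},\qquad s(2u)-s(u)\le u^{-6}\qquad\text{for all large }u, \tag{3}$$
then $e(t)-e_\infty\ge t^{-b}$ for all large $t$.

**Theorem 2.** On $\mathbb Z^2$, for all large $t$,
$$e(t)-e_\infty\ge e^{-C\ln^2t},\qquad \mathbb E\,|m_0(t)-m_0(t^K)|\ge e^{-C\ln^2t}.$$
The second bound also holds for the magnetization per spin $n^{-2}\sum_xm_x$ of a periodic $n\times n$ sample with $C\ln t\le n\le t$.

**Theorem 3.** For every finite subset of $\mathbb Z^2$, there is a positive probability that none of its spins ever flips. Moreover, $e_\infty$ is strictly larger than the ground-state energy per spin $e_{\rm GS}$.

**Theorem 4.** On the cylinder $\mathbb Z\times(\mathbb Z/w\mathbb Z)$ with $w\ge14$, the limit $m_0(\infty)$ exists. There is $a_w>0$ such that, for all large $t$, both $e(t)-e_\infty$ and $\mathbb E|m_0(t)-m_0(\infty)|$ lie between $e^{-Cw}t^{-b}$ and $t^{-a_w}$. The exponent $b$ does not depend on $w$. In particular, $|m(t)-m_\infty|\le t^{-a_w}$.

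### A. An entropic trap

We begin with a special sample. For large $t$, put $L=2\lceil\log_2t\rceil$ and $t'=t^K$.

**Lemma 3.** For suitable $K$, there is a sample with at most $CL$ antiferromagnetic bonds in which only a set $X$ of at most $CL$ spins can flip. Every antiferromagnetic bond touches $X$. With probability tending to one as $t\to\infty$, a dissipative flip occurs during $(t,t']$, and a marked spin equals $+1$ at time $t$ and $-1$ from time $t'$ on. Also
$$\mathbb E\sum_{x\in X}[S_x(t)-S_x(t')]\ge L. \tag{4}$$
The set $X$, with a margin of two sites, can be chosen to fit either in a square of side $C\sqrt L$ or in a $CL\times13$ rectangle.

*Proof.* *Construction.* Take a self-avoiding path on $8\mathbb Z^2$ with exactly $L$ turns and at most $CL$ steps. A square wave of height 8 gives the thin shape. Stacking such waves and joining them alternately on the right and left gives the square shape. Fill in the intermediate sites to get a *wire* $x_1,\dots,x_M$.

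At each end, make the bond that prolongs the wire antiferromagnetic. Each wire site has two further bonds leaving the wire, its *side bonds*. Make exactly one of the two antiferromagnetic, subject to the following rule near the turns.

At a turn $x_i$, choose coordinates with $x_{i-j}=(j,0)$ and $x_{i+j}=(0,j)$ for $0\le j\le8$. The side bonds $(j,0)$–$(j,1)$ and $(0,j)$–$(1,j)$ are antiferromagnetic for $j=1,3$ and ferromagnetic for $j=2$. The *cell* of this turn consists of
$$z=(1,1),\quad z'=(2,1),\quad z''=(1,2),\quad v=(2,2).$$
All remaining bonds are ferromagnetic. Let $X$ consist of the wire and the cells.

*States.* Call a state *admissible* if all spins outside $X$ are plus, the indices of the plus spins on the wire form an interval $I$ (possibly empty), and at every turn $x_i$:

- $z$ is minus only if $i-1,i,i+1\in I$;
- $z'$ is minus only if $z$ is minus and $\min I=i-1$;
- $z''$ is minus only if $z$ is minus and $\max I=i+1$;
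- $v$ is minus only if $z'$ and $z''$ are minus.

Counting unsatisfied bonds in an admissible state gives all the allowed flips.

1. A wire site next to a minus cell spin has no unsatisfied side bond and at most one other unsatisfied bond. It cannot flip.
2. Any other wire site has exactly one unsatisfied side bond. It can flip exactly when it is an end of $I$ or is adjacent to $I$ along the wire. The flip is neutral unless it empties $I$.
3. The spin $z$ can flip exactly when $x_{i-1},x_{i+1},z',z''$ are plus. The spin $z'$ can flip exactly when $z,x_{i-2}$ are minus and $v$ is plus, and symmetrically for $z''$. The spin $v$ can flip exactly when $z',z''$ are minus. These flips are neutral.
4. No site outside $X$ can flip. Only the sites $(3,1)$ and $(1,3)$ of a turn have two neighbors in $X$. At $(3,1)$, if the bond to $z'$ is unsatisfied, then $x_{i-3}$ is minus and the bond to it is satisfied. The site $(1,3)$ is symmetric.

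These flips preserve admissibility. The only admissible state with $I=\emptyset$, called $\omega$, is absorbing. It can be reached from every admissible state by restoring the cells and then shrinking $I$. By Lemma 2, for large $K$ it is reached before $t'$ with probability tending to one.

*Lifetime.* Start uniformly on the $2^L$ states in which $I$ is the whole wire and the spins $z$ are arbitrary. Off $\omega$ the transition matrix is symmetric and substochastic. Hence every state other than $\omega$ has probability at most $2^{-L}$ at all times.

There are $M$ states with $|I|=1$, and each leads to $\omega$ at rate one. A given nonempty $I$ containing $j$ turns belongs to at most $5\cdot2^j$ states. So the probability that $I$ contains at most $L/2$ turns at time $t$ is at most
$$Mt\,2^{-L}+5M^22^{-L/2}\le6M^2/t .$$
Fix a starting state $\xi$ that obeys this bound. The gauge transformation $J_{xy}\to J_{xy}\xi_x\xi_y$ turns $\xi$ into the saturated state and leaves the wire spins unchanged. This defines our sample.

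With probability tending to one, $I$ contains $j>L/2$ turns at time $t$, and the state at time $t'$ is $\omega$. In that case $I$ contains turn number $L/2$, which we take as the marked spin. Between $t$ and $t'$ the wire loses magnetization $2|I|\ge16(j-1)$, while at most $j+3$ cell spins change. The net loss is at least $7L-8$. The complementary event contributes $o(L)$, which proves (4). ∎

Call a rectangle $P$ *quiet until $t'$* if all bonds with both ends in $P$ are ferromagnetic and no spin of $P$ flips up to time $t'$. This event does not depend on the clocks at interior sites of $P$.

Suppose $P$ is quiet and contains $X$ with its margin. Insert the bonds of the trap and keep the same clocks. By item 4, the neighbors of $X$ stay plus, so the perimeter of $P$ sees no difference. Up to time $t'$, the spins outside $X$ evolve as before, and $X$ evolves as the isolated trap.

The insertion multiplies probabilities by at least $p^{CL}$. Applying (1) to the sites of $X$ gives
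$$e(t)-e_\infty\ge t^{-C}\,\mathbb P(P\text{ is quiet until }t'). \tag{5}$$
It remains to produce quiet rectangles.

### B. Cylinders

*Proof of Theorem 4.* Let $P$ be the $CL\times13$ rectangle. Complete its first two and last two columns to circles around the cylinder. Every site of the resulting set has at least three neighbors in the set. If all bonds inside it are ferromagnetic, it never flips. This has probability at least $e^{-C(L+w)}$, so (5) gives the lower bound for the energy. With the trap inserted, the marked spin has $m_x(t)\ge1/2$ and $m_x(\infty)=-1$. Translation invariance gives the lower bound for the magnetization.

For the upper bounds we cut the cylinder into finite pieces, as was done for the ladder in [5]. The circles at positions $2j$ and $2j+1$ never flip if their $3w$ internal bonds are ferromagnetic. These events are independent for different $j$. The number $V$ of spins between the nearest such pairs on either side of the origin therefore has an exponential tail. Thus $\mathbb P(16^V>t)$ is bounded by a negative power of $t$. When $16^V\le t$, Lemma 2 applies. ∎

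### C. The power law in the plane

The idea is that fast relaxation would make the law of $U_t$ almost insensitive to stopping a few clocks. This lets us build a quiet square at a cost exponential in its area.

*Proof of Theorem 1.* It suffices to prove the second assertion and take $b\ge7$. Assume (3). Put $k=\lceil C_1\sqrt L\rceil$, with $C_1$ a large constant, and $\tau=\sqrt k$.

We work on an $n\times n$ torus and let $n\to\infty$ at fixed $t$. By (2), the torus and the plane can be coupled to differ on $O(n)$ of these bonds on average, at any fixed time. Hence the energy and entropy per site on the torus converge to $e$ and $s$. We keep the same symbols for the torus quantities.

*Step 1: probability currents.* We bound currents by entropy production, a standard device in the theory of hydrodynamic limits [14]. Let $\mu=\mu_u$ be the law of $U_u$, which has full support. Let $c_x$ be the flip rate at $x$. Define
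$$\delta=\sum_U|\mu(U^x)c_x(U^x)-\mu(U)c_x(U)|,$$
$$\sigma=\frac\alpha2{\sum_U}'\,[\mu(U)-\mu(U^x)]\ln\frac{\mu(U)}{\mu(U^x)} .$$
The prime restricts the sum to states in which the flip at $x$ is neutral. Neither quantity depends on $x$.

Differentiating the entropy and applying the log-sum inequality to the dissipative terms gives
$$\frac{ds}{du}=\sum_U\mu(U)c_x(U)\ln\frac{\mu(U)}{\mu(U^x)}\ge\sigma-d\ln\frac1d .$$
The inequality $(y-y')\ln(y/y')\ge2(y-y')^2/(y+y')$ and Cauchy-Schwarz give
$$\delta=2d+\alpha{\sum_U}'|\mu(U)-\mu(U^x)|\le2d+\sqrt{2\sigma}.$$

Take $u=2^j\tau\le2t'$ and $n$ large. By (1) and (3), $\int_u^{2u}d\le u^{-7}$. By concavity, $\int_u^{2u}d\ln(1/d)\le8u^{-7}\ln u$. Hence $\int_u^{2u}\sigma\le3u^{-6}$ and $\int_u^{2u}\delta\le Cu^{-5/2}$. Summing over $j$ gives
$$\int_\tau^{2t'}(d+\delta)\,du\le C\tau^{-5/2}. \tag{6}$$
In particular, we may fix $t''\in[t',2t']$ with $d(t'')\le C\tau^{-5/2}$.

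*Step 2: choice of a rectangle.* A frustrated plaquette always has an unsatisfied bond. By symmetry, each bond is therefore unsatisfied at time $\tau$ with probability at least
$$\rho=p(1-p)[p^2+(1-p)^2].$$

Label horizontal bonds by their left ends. Choose $i,i',j,j'$ independently and uniformly in $\{1,\dots,k\}$. Two applications of Cauchy-Schwarz, followed by Jensen's inequality, show that the bonds $(i,j),(i',j),(i,j'),(i',j')$ are all unsatisfied with probability at least $\rho^4$.

Put $\varepsilon=\rho^4/10$. For large $k$, the choices with $|i-i'|<\varepsilon k$ or $|j-j'|<\varepsilon k$ have probability at most $\rho^4/2$. So there is a deterministic rectangle $Q$, with sides between $\varepsilon k$ and $k+1$, for which the following event $\mathcal G$ has probability at least $\rho^4/2$: at time $\tau$, each corner of $Q$ has an unsatisfied bond running along the perimeter $\partial Q$. For large $C_1$, this rectangle contains the square of Lemma 3.

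*Step 3: stopping the clocks.* Let the *stopped process* ignore all rings on $\partial Q$ after time $\tau$. Its generator is $\mathcal L'=\mathcal L-\sum_{x\in\partial Q}\mathcal L_x$, where $\mathcal L=\sum_x\mathcal L_x$ is the true generator.

Let $\mathcal B$ be the set of states in which some corner of $Q$ has at least three unsatisfied bonds. Then $\mu_u(\mathcal B)\le4d(u)$. Let $h_u(U)$ be the probability that the stopped process, started from $U$ at time $u$, visits $\mathcal B$ by time $t''$.

Off $\mathcal B$ we have $\partial_uh+\mathcal L'h=0$. On $\mathcal B$ we have $h=1$ and $\mathcal L'h\ge-2$, because leaving $\mathcal B$ requires a flip at one of the two outside neighbors of a given offending corner. Also $|\mu_u(\mathcal L_xh)|\le\delta(u)$. Therefore
$$\frac{d}{du}\mu_u(h_u)\ge-8d(u)-|\partial Q|\,\delta(u).$$
Integrating and using (6),
$$\mu_\tau(h_\tau)\le4d(t'')+Ck\tau^{-5/2}\le Ck^{-1/4}.$$

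Thus, for large $t$, with probability at least $\rho^4/3$ the event $\mathcal G$ occurs and the stopped process avoids $\mathcal B$ during $[\tau,t']$. Bonds along the perimeter do not change in the stopped process. So on this event no corner has both of its outside bonds unsatisfied at any time in $[\tau,t']$.

*Step 4: return to the true dynamics.* By (2), the past of $\partial Q\times[0,\tau]$ stays within distance $20\tau$ of $\partial Q$ with probability tending to one. Take a realization with this property and the one from Step 3. Advance it with $Y=\partial Q$. Then remove from the new initial set all bonds with both ends in $Q$.

We claim that $Q$ is now quiet until $t'$ under the true dynamics. Before $\tau$, no clock on $\partial Q$ rings, and interior sites have no unsatisfied bond. At time $\tau$, all bonds with an end outside $Q$ have their original states. Afterwards, as long as $Q$ has not flipped, these bonds follow the stopped process. Every site of $Q$, including each corner, then has at most one unsatisfied bond and cannot flip. This proves the claim.

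The changed bonds lie in a fixed set of size $Ck^2$. The deleted rings lie in a fixed region of volume $Ck\tau^2=Ck^2$. By Lemma 1,
$$\mathbb P(Q\text{ is quiet until }t')\ge c\,e^{-Ck^2}\ge t^{-C}.$$
The same bound holds for the square of Lemma 3, and it passes to the limit $n\to\infty$. Now apply (5). ∎

### D. A pattern of frustration that blocks energy transport

Theorems 2 and 3 require protection without assumption (3). We obtain it from a periodic arrangement of frustrated plaquettes.

Draw $U$ on the dual lattice, identified with $\mathbb Z^2$. Bonds become edges and spins become faces. The vertices of odd degree in $U$ are the frustrated plaquettes, and they do not change in time. Set
$$F=\{(i,j):\ i\equiv89j\pmod{233}\}.$$
Since $89^2\equiv-1$, this set is invariant under rotation by $90^\circ$. The residues $89j$ for $j=0,\dots,12$ are
$$0,\ 89,\ 178,\ 34,\ 123,\ 212,\ 68,\ 157,\ 13,\ 102,\ 191,\ 47,\ 136 .$$
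The first eight leave cyclic gaps of at most 34. We read off three facts, each invariant under rotations and reflections.

**(F1)** Every row and column meets $F$ with period 233.

**(F2)** Distinct points of $F$ are at sup-distance at least 13. If they lie in equal or adjacent rows, or in equal or adjacent columns, the distance is at least 89.

**(F3)** A lattice rectangle with one side at least 35 and the other at least 9 has a point of $F$ in its interior.

A *trail* is a walk in $U$ with distinct edges. It is *monotone* if it has no two steps in opposite directions. Put $\ell=10^4$. A *wall* is a connected component of $U$ that is a monotone path with at most $\ell$ edges.

An allowed flip is *regular* if its face contains exactly two edges of $U$, these are consecutive edges of a wall, and the deformed path is again a wall. Other allowed flips are *irregular*. Regularity is a local property.

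Finally, $U$ is *calm* if no finite sequence of allowed flips contains a dissipative one. Any state reached from a calm state is calm.

**Lemma 4.** If $U$ is calm and its set of odd vertices is $F$, then every allowed flip is regular.

*Proof.* *Trails are monotone.* This observation is due to Gandolfi, Newman and Stein [4]. Up to symmetry, a shortest non-monotone trail has steps $E,N,\dots,N,W$ in compass notation. Flipping the corner face moves the $E$ step upward. Repeating this produces a face with three edges, contrary to calmness. In particular, $U$ has no cycles.

Corner flips deform a monotone trail into any monotone path with the same ends. By calmness, these flips never meet another edge of $U$. So the bounding rectangle of the trail contains no other edge of $U$, and its interior vertices have even degree. By (F3):

$(*)$ No trail has one extent at least 35 and the other at least 9.

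An *arm* is a trail continued until it first arrives at $F$. Continuation is possible at every even vertex, and it terminates by (F1) and $(*)$. Two arms forming the two ends of one trail, both read outward, cannot use a common direction.

*Degrees are at most two.* At a vertex of degree four, all four arms are straight. By (F2), one horizontal and one vertical arm have length at least 45, contradicting $(*)$. A vertex of degree three lies in $F$. Its three arms use disjoint sets of directions, so two of them are straight and perpendicular. Both have length at least 89, again contradicting $(*)$.

Every component is therefore a monotone path that meets $F$ exactly at its ends. Its smaller extent is at most 34, and its straight pieces have length at most 233. Its length is at most $35\cdot233+34<\ell$, so it is a wall.

*No face has two opposite edges.* Suppose one does. From each corner of the face, follow the wall away from the face. This gives four arms, with an empty arm at a corner in $F$. Arms at adjacent corners lie on a common trail either before or after the flip, so they share no direction. By monotonicity, the northwest arm uses only $N$ and $W$, and similarly for the other three. By (F2), at most one corner is in $F$.

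Suppose no corner is in $F$. Then the four arms are straight and use different directions. The horizontal arms start at opposite corners and end in adjacent rows, so one has length at least 44. The same holds for the vertical arms. These two long arms start at adjacent corners, contradicting $(*)$.

Otherwise we may assume that the southwest corner is in $F$. There are three cases, and in each the lengths follow from (F2).

- The northwest arm uses $N$. Then the northeast arm runs straight east and the southeast arm straight south. Both have length at least 88, contradicting $(*)$.
- The southeast arm uses $E$. This is symmetric to the first case.
- The northwest arm runs straight west and the southeast arm straight south. Both have length at least 89. The northeast arm has an extent of at least 12. Joined to the straight arm perpendicular to that extent, it contradicts $(*)$.

Thus every allowed flip is a corner flip of a wall. The new state is calm, so the deformed path is again a wall. ∎

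By compactness and periodicity, Lemma 4 has a local form. There is $R$ with the following property. Suppose the odd vertices agree with $F$ within distance $R$ of a face $x$, and an irregular flip is allowed at $x$. Then some sequence of at most $R$ allowed flips within distance $R$ of $x$ ends in a dissipative flip. Otherwise a local limit of counterexamples with $R\to\infty$ would violate Lemma 4.

With probability at least $c$, the clocks execute such a sequence in the next unit of time, with no other ring nearby. Let $N_x(t)$ and $D_x(t)$ count the irregular and the dissipative flips at $x$ up to time $t$. Since $\mathbb EN_x(t)$ is at most the mean time during which an irregular flip is allowed at $x$,
$$\mathbb E\,N_x(t)\le C\sum_{|y-x|\le R}\mathbb E\,D_y(t+1). \tag{7}$$
This holds for every initial state whose odd vertices agree with $F$ within distance $R$ of $x$.

### E. Shielded regions

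Let $\Lambda_r=[-r,r]^2$. Give each edge of $U$ a *base point*. If the edge belongs to a wall, this is the lexicographically first end of the wall. Otherwise it is the first vertex of the edge itself. Let $A_r(U)$ be the set of edges based in $\Lambda_r$.

A flip changes the presence or the base point only of edges within distance $\ell+2$. Hence flips act on $A_r$ as follows.

(a) A regular flip either leaves $A_r$ unchanged or toggles its face in $A_r$ without changing $|A_r|$.

(b) An irregular flip in $\Lambda_{r-3\ell}$ toggles its face in $A_r$. It does not increase $|A_r|$, and lowers it by at least 2 if it is dissipative.

(c) An irregular flip outside $\Lambda_{r+3\ell}$ leaves $A_r$ unchanged.

(d) Any other irregular flip changes at most $C$ edges of $A_r$.

Let $U_*$ be a ground state with odd set $F$, meaning that no finite set of flips lowers its number of edges. One exists: join the points of $F$ in pairs along rows, minimize in growing boxes, and take a local limit.

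**Lemma 5.** Let $k$ be large, and let $U_0$ agree with $U_*$ in $\Lambda_{3k}$ and be arbitrary elsewhere. For $t\ge1$, the probability of an irregular flip in $\Lambda_k$ by time $t$ is at most $Cte^{-ck}$.

*Proof.* Fix $k\le r\le2k$ and write $A(t)=A_r(U_t)$. Up to time $t$, let $N$ count the flips of type (d), and let $D$ count the dissipative flips in $\Lambda_{r-3\ell}$. Then
$$|A(t)|\le|A(0)|-2D+CN.$$

Let $A'$ be obtained from $A(0)$ by performing only the toggles in (a) and (b). It differs from $A(t)$ in at most $CN$ edges. Since $A(0)\subset U_*$, the same toggles applied to $U_*$ change its number of edges by at most $|A'|-|A(0)|$. The ground-state property gives $|A'|\ge|A(0)|$. Therefore $D\le CN$.

Let $\mathcal D(r,t)$ be the mean number of dissipative flips in $\Lambda_r$ by time $t$, and put $g=3\ell+R+1$. By (7),
$$\mathcal D(r-g,t)\le C\,[\mathcal D(r+g,t+1)-\mathcal D(r-g,t+1)].$$
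We rearrange this as in the hole-filling argument of elliptic theory [15]. Since $\mathcal D$ increases with time,
$$\mathcal D(r-g,t)\le\frac C{1+C}\,\mathcal D(r+g,t+1).$$
Iterate $\lfloor(k-R)/(2g)\rfloor$ times, and use the trivial bound $\mathcal D(2k,t+k)\le Ck^2(t+k)$. This gives $\mathcal D(k+R,t+1)\le Cte^{-ck}$. A final application of (7) proves the lemma. ∎

**Lemma 6.** Let $k$ be large and $r=k-3\ell$. Suppose a realization has no irregular flip in $\Lambda_k$ up to a time $t'\le\infty$. Replace its initial state by $U_0\setminus A_r(U_0)$ and keep the clocks. Then $\Lambda_{k/2}$ is quiet until $t'$.

*Proof.* We check that $U_t\setminus A_r(U_t)$ obeys the update rule at every ring up to $t'$.

- If the original face does not flip, removing edges cannot make it flip.
- If it flips regularly on a wall in $A_r$, the reduced state has no edge on that face and does not change.
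- In any other flip, the face has no edge of $A_r$, and $A_r$ does not change. Both states flip alike.

So $U_t\setminus A_r(U_t)$ is the new trajectory. It has no edge in $\Lambda_{r-\ell}$. ∎

*Proof of Theorem 2.* Choose $k=\lceil C\ln t\rceil$ so that the bound of Lemma 5 at time $t'=t^K$ is at most $t^{-3}$. Let $\mathcal G_0$ be the event that $U_0$ equals $U_*\setminus A_{k-3\ell}(U_*)$ in $\Lambda_{3k}$. Let $\mathcal G_1$ be the same event with the trap inserted in $\Lambda_{k/2}$. Each has probability at least $e^{-Ck^2}$.

By Lemmas 5 and 6, for every sample in $\mathcal G_0$ the square $\Lambda_{k/2}$ is quiet until $t'$ with probability at least $1-t^{-3}$. The energy bound now follows from (5). For every sample in $\mathcal G_1$, the marked spin has $m_x(t)\ge1/2$ and $m_x(t')\le-1/2$. This gives the bound on the local magnetization.

These arguments involve only $\Lambda_{3k}$, so they also apply on a torus of side $n\ge7k$. Let $\Delta(J)=\sum_x[m_x(t)-m_x(t')]$. Pair each $J\in\mathcal G_0$ with the sample $J'\in\mathcal G_1$ that agrees with it outside $\Lambda_{3k}$. By (4) and the coupling in Sec. III A, for $n\le t$,
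$$\Delta(J')-\Delta(J)\ge L-Cn^2t^{-3}\ge2 .$$
One sample in each pair therefore has $|\Delta|\ge1$. Hence $n^{-2}\,\mathbb E|\Delta|\ge e^{-C\ln^2t}$. ∎

*Proof of Theorem 3.* Fix a large $k$. With positive probability, the odd vertices agree with $F$ in $\Lambda_{k+R}$. On this event, (1) and (7) show that almost surely only finitely many irregular flips occur in $\Lambda_k$. So for some $\tau$, there is a positive probability that none occurs there after time $\tau$.

Advance such a realization with $Y=\Lambda_k$. It then has no irregular flip in $\Lambda_k$ at any time. By Lemma 6, removing finitely many edges from its initial state makes $\Lambda_{k/2}$ quiet forever. With positive probability, all these changes lie in a fixed bounded region. By Lemma 1, $\Lambda_{k/2}$ is quiet forever with positive probability. This proves the first assertion.

Now take a $10\times10$ square that is quiet forever. In its middle choose a block of spins three wide and two high. Make the three bonds leaving the block upward and the three leaving it downward antiferromagnetic. Each affected site has just one unsatisfied bond, so the square still never flips. This situation has some probability $q>0$.

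Reversing the whole block replaces six unsatisfied bonds by four and lowers $H$ by 4. Tile the plane with $10\times10$ squares, and reverse all such blocks in the state at time $t$. We get $e_{\rm GS}\le e(t)-q/25$ for every $t$. Hence $e_\infty>e_{\rm GS}$. ∎

## IV. SUMMARY

The zero-temperature ±J model contains traps of $O(L)$ spins whose isoenergetic class has at least $2^L$ states and only $O(L)$ exits. A lifetime exponential in $L$, set against a probability exponential in $-L$, produces a power law. This makes precise the entropic interpretation proposed in [2].

In the plane, the energy and entropy cannot both relax faster than a power. A stretched exponential, which the data of [2] could not exclude, is impossible as the asymptotic law of the energy or of the local magnetization. The failure to reach a ground state persists in the infinite system as a strictly positive excess energy density, and the blocking expected in [5] does occur at $p=1/2$. On wide cylinders the relaxation is algebraic from both sides, unlike that of the ladder.

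Several questions remain open. In the plane we have no upper bound, and the power law for the energy alone is conditional on fast relaxation of the entropy. By (5), that condition could be dropped if a square of side $k$ were known to stay quiet forever with probability at least $e^{-Ck^2}$. Our lower bounds on the magnetization take the absolute value before the disorder average, so they do not exclude cancellations in $m(t)$ itself. We also do not prove $m_\infty>0$, and our exponents are not estimates of the fitted value $0.83$.
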